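\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{teo}{Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{de}[teo]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}

\title[Singleton-like bounds for quantum $(r,\delta)$-LRCs]
{Singleton-like bounds for impure quantum $(r,\delta)$-locally recoverable codes with overlapping recovery sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the dimension of a quantum $(r,\delta)$-locally recoverable code in terms of its true minimum distance, assuming neither purity nor disjoint recovery sets. The Singleton-like bound known for disjoint recovery sets is shown to hold for all linear CSS and Hermitian codes, and to be optimal for them. For arbitrary quantum codes we prove a bound which improves the known ones by a term linear in the length and which is optimal, up to an additive $3\delta$, in an explicit range of linear distances.

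Some restriction on the code or on the distance is necessary: we construct stabilizer codes whose overlapping recovery sets let them exceed the bound for disjoint ones. At small rates and large locality they attain our general bound to first order.
\end{abstract}

\maketitle

\section{Introduction}

Locally recoverable codes (LRCs) repair a lost symbol by reading few other symbols \cite{GHSY}. In an {\it $(r,\delta)$-LRC}, each coordinate lies in a recovery set of size at most $r+\delta-1$ inside which any $\delta-1$ erasures can be repaired \cite{PKLK}. The classical Singleton-like bound for these codes holds however the recovery sets overlap, and codes with disjoint recovery sets attain it.

Quantum LRCs for one erasure are due to Golowich and Guruswami \cite{GG}, and {\it quantum $(r,\delta)$-LRCs} to Galindo, Hernando, Mart\'{\i}n-Cruz and Matsumoto \cite{GHMM}. The latter authors characterized local recoverability of stabilizer codes by puncturing and shortening; a criterion for non-stabilizer codes is now available too \cite{SB,MS}. From their characterization they deduced that the $[[n,k,d]]_q$ code given by a Hermitian or Euclidean dual-containing $(r,\delta)$-LRC $C$ satisfies
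\[
k+2d(C)+2\left(\left\lceil\frac{n+k}{2r}\right\rceil-1\right)(\delta-1)\le n+2 .
\]
This involves the classical distance $d(C)$, and \cite[Remark 34]{GHMM} leaves open what holds for the quantum distance $d$ of an impure code. No additive constant repairs the inequality \cite{GHMM2}.

Two answers are known. If the recovery sets {\it partition} the coordinates into sets of size $r+\delta-1$, then every quantum $(r,\delta)$-LRC satisfies
\begin{equation}\label{main}
k+2d+2(\delta-1)\left(\left\lfloor\frac{n}{r+\delta-1}\right\rfloor-\left\lceil\frac{d-1}{r}\right\rceil\right)\le n+2 .
\end{equation}
This is \cite[Theorem 36]{GG} for $\delta=2$, and a theorem of Guruswami, Kshirsagar and Trivedi \cite[Theorem 2.10]{GKT} in general. Families which are optimal for it appear in \cite{LLLL}. For arbitrary recovery sets only weaker bounds are known. To compare them we fix, for the whole paper, the notation
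\[
t=\delta-1,\qquad N=r+t,\qquad \tau=\frac tN,\qquad \ell=d-1,\qquad D=\frac{\ell}{1-\tau}.
\]
Up to a term $O(\delta)$, Inequality (\ref{main}) says that $k\le(1-2\tau)(n-2D)$. With the same precision, the general bound \cite[Theorem 35]{GG} and its extension to all $\delta$ by Ma and Shi \cite{MS} say that
\begin{equation}\label{old}
k\le(1-\tau)^2(n-D-\ell).
\end{equation}
The bound for CSS codes with $\delta=2$ in \cite{LCEL} is asymptotically weaker than (\ref{old}). It is natural to ask whether (\ref{main}) holds without the partition hypothesis. We show that the answer depends on the class of codes and on the distance.

Our main result, {\it Theorem \ref{css}}, states that (\ref{main}) holds for every quantum $(r,\delta)$-LRC obtained from linear codes by the CSS or the Hermitian construction, with no further hypothesis. When $N$ divides $n$, $k\equiv n \pmod 2$ and the field is large, it gives the exact largest distance of such a code (Proposition \ref{optimal}). This answers the question in \cite[Remark 34]{GHMM}.

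Our second main result, {\it Theorem \ref{general}}, concerns arbitrary subspaces. With $\varepsilon=\min\{\tau,\frac12-\tau\}$, every quantum $(r,\delta)$-LRC with $k>0$ satisfies
\begin{equation}\label{new}
k\le(1-2\tau)\max\left\{n-2D,\ \frac{n-D-\ell}{1+\varepsilon/2}\right\}+3\delta .
\end{equation}
This improves (\ref{old}) by a multiple of $n$ at every relative distance for which (\ref{old}) allows a positive rate. For $D\le n\min\{\frac14,\frac12-\tau\}$ it is optimal up to the term $3\delta$.

Finally, {\it Theorem \ref{counter}} shows that (\ref{main}) is false in general, even for symplectic self-orthogonal codes over a prime field. Long codes of rate $R$ which satisfy (\ref{main}) have relative distance at most $\frac{1-R}2-\frac\tau2$, and (\ref{new}) allows $\frac{1-R}2-\frac\tau4$. We reach $\frac{1-R}2-(\frac14+o(1))\tau$ as $R,\tau\to0$. Thus, in contrast with the classical case, overlapping recovery sets give asymptotically better codes. For arbitrary codes we do not determine the optimal rate outside the above range of $D$, nor whether the term $3\delta$ is needed. Our examples use large alphabets.

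Section \ref{prel} collects the definitions and known facts that we use. Section \ref{arb} proves (\ref{new}), and Section \ref{lin} proves (\ref{main}) for CSS and Hermitian codes. Section \ref{examples} contains the codes attaining (\ref{main}) and those exceeding it.

\section{Preliminaries}\label{prel}

We write $[n]=\{1,\dots,n\}$ and $\overline A=[n]\setminus A$. The first subsection treats arbitrary quantum codes and the second one stabilizer codes.

\subsection{Quantum $(r,\delta)$-locally recoverable codes}

A quantum code is a subspace $Q\subseteq(\mathbb C^q)^{\otimes n}$. We put $k=\log_q\dim Q$ and always assume $k>0$. A set $A\subseteq[n]$ is {\it correctable} if $Q$ corrects the erasure of the qudits in $A$, and $d$ is the least size of a set which is not. Our proofs only use that sets of size at most $\ell$ are correctable, so our bounds remain valid when $d$ is replaced by a smaller positive integer.

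\begin{de}[\cite{GHMM}]
For $\emptyset\ne I\subsetneq J\subseteq[n]$, the code $Q$ is {\it $(I,J)$-locally recoverable} if some trace-preserving quantum operation acting only on $J$ restores every state of $Q$ after the qudits in $I$ have been completely depolarized. A {\it block} is a set $J$ with $\delta\le|J|\le N$ such that this holds for all $I\subseteq J$ with $|I|=t$. The code is a {\it quantum $(r,\delta)$-LRC} if its blocks cover $[n]$.
\end{de}

A block also repairs fewer than $t$ erasures, since one may first depolarize more qudits. A block of $Q$ is a block of every subcode. The next fact is well known, see \cite[Lemma 6]{BGL}.

\begin{lem}\label{two}
If $A$ and $B$ are disjoint correctable sets, then $k\le n-|A|-|B|$.
\end{lem}
\begin{proof}
Let $S$ denote entropy, to the base $q$, in the maximally mixed state of $Q$. As $A$ is uncorrelated with a purifying system, $k+S(A)=S(\overline A)\le S(B)+n-|A|-|B|$. Add the same inequality with $A$ and $B$ exchanged.
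\end{proof}

Correctable sets will come from the sequential choice of blocks used in \cite{GHSY,PKLK,GG,MS}.

\begin{de}
A {\it chain} is a sequence of $s\ge0$ nonempty sets $P_1,\dots,P_s$, its {\it parts}, such that $P_j=J_j\setminus(J_1\cup\dots\cup J_{j-1})$ for some blocks $J_1,\dots,J_s$, except that the last part may be {\it truncated} to a subset. The union $U$ of the parts is the {\it support} of the chain.
\end{de}

\begin{lem}\label{peel}
Suppose that $|A\setminus U|\le\ell$ and $|A\cap P_j|\le t$ for all $j$. Then $A\setminus P_s$ is correctable, and so is $A$ if $P_s$ is not truncated.
\end{lem}
\begin{proof}
Repair the untruncated parts in order. When $P_j$ is reached, the only erasures left in $J_j$ are those in $A\cap P_j$. The local operation repairs them, since it commutes with erasures outside $J_j$. At the end at most $\ell$ erasures remain.
\end{proof}

As observed in \cite{MS}, it follows that $r>t$, that is, $\tau<\frac12$. Otherwise we could split each part of an untruncated chain with support $[n]$ into two sets of size at most $t$, and Lemma \ref{two} would give $k\le0$.

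\subsection{Stabilizer codes}

For a linear code $C$, the punctured code $\pi_A(C)$ consists of the restrictions to $A$ of the words of $C$. The shortened code $\sigma_A(C)$ consists of the restrictions of the words supported in $A$. For the Euclidean, Hermitian and symplectic forms one has $\pi_A(C^\perp)=\sigma_A(C)^\perp$.

A symplectic self-orthogonal $C\subseteq\F_q^{2n}$ defines a $q$-ary stabilizer code $Q(C)$ with $k=n-\dim C$. A Hermitian self-orthogonal $\F_{q^2}$-linear $C\subseteq\F_{q^2}^n$ defines one with $k=n-2\dim C$, which we call a {\it Hermitian code} \cite{KKKS}. A {\it CSS code} is $Q(C_1\times C_2)$, where $C_1,C_2\subseteq\F_q^n$ are $\F_q$-linear and $C_2\subseteq C_1^{\perp_e}$. Codes given by dual-containing codes are included, by passing to the dual.

\begin{teo}[{\cite[Theorems 11, 18 and 24]{GHMM}}]\label{crit}
Let $C$ be symplectic or Hermitian self-orthogonal. A set $A$ is correctable for $Q(C)$ if and only if $\sigma_A(C^\perp)=\sigma_A(C)$. The code $Q(C)$ is $(I,J)$-locally recoverable if and only if
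\[
\sigma_I[\pi_J(C^\perp)]=\sigma_I(C).
\]
\end{teo}

The last equality holds, with both sides zero, whenever the words of $C$ supported in $J$ take all possible values on $I$. This is how we check locality in Section \ref{examples}.

\section{A bound for arbitrary quantum $(r,\delta)$-LRCs}\label{arb}

In this section $Q$ is any quantum $(r,\delta)$-LRC. We first bound $k$ in terms of two chains and then choose the chains.

\subsection{Pairs of chains}

Given a chain with support $U$, put $x(i)=\min\{\frac12,\,t/|P|\}$ if $i$ lies in the part $P$, and $x(i)=0$ if $i\notin U$. We write $x(T)=\sum_{i\in T}x(i)$. Note that $x\ge\tau$ on $U$. The {\it surplus} of a part $P$ is
\begin{equation}\label{surplus}
x(P)-\tau|P|=\min\left\{(\tfrac12-\tau)|P|,\ \tau(N-|P|)\right\}\ge\varepsilon\min\{|P|,\,N-|P|\}\ge0 .
\end{equation}
For two chains with supports $U$ and $U'$, let $\Sigma$ be the total surplus of the parts of both, and set
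\[
w=|U\cap U'|,\qquad e=|U\setminus U'|,\qquad e'=|U'\setminus U|,\qquad z=n-|U\cup U'|.
\]

\begin{pro}\label{pair}
For any two chains,
\[
k\le 2t+(1-2\tau)w+\max\left\{0,\ (1-\tau)e-\ell,\ (1-\tau)e'-\ell,\ (1-\tau)(e+e')+z-\Sigma-2\ell\right\}.
\]
\end{pro}
\begin{proof}
The sets $A$ satisfying the hypothesis of Lemma \ref{peel} for the first chain are the independent sets of a partition matroid on $[n]$. Its rank function satisfies
\[
\rk(T)=\min\{\ell,|T\setminus U|\}+\sum_j\min\{t,|T\cap P_j|\}\ge\min\{\ell,|T\setminus U|\}+x(T).
\]
Define $\rk'$ and $x'$ likewise for the second chain. By the matroid union theorem \cite[Chapter 42]{Sch}, there are disjoint sets $A$ and $B$, independent in the first and the second matroid respectively, with
\[
n-|A|-|B|=\max_{T\subseteq[n]}\left(|T|-\rk(T)-\rk'(T)\right).
\]
Each of $A,B$ becomes correctable after removing at most $t$ elements. By Lemma \ref{two}, $k-2t$ is at most this maximum.

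The function $\mu=1-x-x'$ takes values in $[0,1]$, and
\[
|T|-\rk(T)-\rk'(T)\le\mu(T)-\min\{\ell,|T\setminus U|\}-\min\{\ell,|T\setminus U'|\}.
\]
According to which terms attain the two minima, the right hand side is at most $\mu(U\cap U')$, $\mu(U)-\ell$, $\mu(U')-\ell$ or $\mu([n])-2\ell$. Now $\mu\le1-2\tau$ on $U\cap U'$, $\mu\le1-\tau$ on $U\cup U'$, and
$\mu([n])=(1-2\tau)w+(1-\tau)(e+e')+z-\Sigma$. The result follows.
\end{proof}

Positions missed by both chains weaken this bound. The next lemma shows that they are paid for by surplus.

\begin{lem}\label{choice}
Let $u,w\ge0$ be integers with $u+w\le n$. There are two chains with $|U|=n-u$ and $|U\cap U'|=w$ such that either $z=0$ or $\Sigma\ge\frac\varepsilon2(w-u+z)-t$.
\end{lem}
\begin{proof}
For the first chain, always choose a block with the least positive number of positions not yet covered. Stop when $n-u$ positions are covered, truncating the last part. For the second chain, choose blocks which cover a new position of $\overline U$ as long as there is one, and afterwards any blocks which cover a new position. Stop when $w$ positions of $U$ are covered, again truncating.

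Suppose that $z>0$. Then every block of the second chain meets $\overline U$. If all parts of the first chain have size at most $N/2$, then (\ref{surplus}) gives $\Sigma\ge\varepsilon|U|\ge\varepsilon w$, which suffices because $z\le u$.

Otherwise, let $X\supseteq\overline U$ be the set of positions not covered by the first chain just before its last part of size larger than $N/2$. The later parts cover at least $|X|-u-N$ positions, so the first chain has surplus at least $\varepsilon(|X|-u-N)$.

By our rule, each block meeting $X$ has more than $N/2$ positions in $X$. Hence each part $P'$ of the second chain has $|P'\setminus X|<N/2$, and therefore
\[
\min\{|P'|,\,N-|P'|\}\ge|P'\setminus X|-|P'\cap X| .
\]
The left hand side is nonnegative, so it is also at least half of the right hand side. Since $|U'|=w+u-z$ and $|U'\cap X|\le|X|-z$, the second chain has surplus at least
\[
\tfrac\varepsilon2\left(|U'|-2|U'\cap X|\right)\ge\tfrac\varepsilon2\left(w+u+z-2|X|\right).
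\]
Add the two estimates and use $\varepsilon N\le t$.
\end{proof}

\subsection{The bound}

We can now state the main result of this section.

\begin{teo}\label{general}
Every quantum $(r,\delta)$-LRC with $k>0$ satisfies {\rm(\ref{new})}. In particular, if $D\le n\min\{\frac14,\frac12-\tau\}$, then
\[
k\le(1-2\tau)(n-2D)+3\delta .
\]
\end{teo}
\begin{proof}
Let $w^*$ be the maximum in (\ref{new}). Its first entry is the larger one exactly when $\varepsilon(n-2D)\ge2\tau D$, which is the stated condition on $D$. So it is enough to prove (\ref{new}).

Assume first that $n\ge D+\ell$, so that $0\le w^*\le n-D-\ell$. Put
\[
u=\lfloor n-D-w^*\rfloor\ge0,\qquad w=n-u-\lfloor D\rfloor .
\]
Then $w^*\le w<w^*+2$. The two entries of the maximum give $u\le D$ and $u\le\ell+\varepsilon w/2$. The chains of Lemma \ref{choice} have $e=\lfloor D\rfloor$ and $e'=u-z\le D$. Thus the second and third entries of the maximum in Proposition \ref{pair} are not positive, and the fourth is at most
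\[
(1-\tau)u+\tau z-\Sigma-\ell .
\]
If $z=0$, this is not positive. If $z>0$, it is at most
\[
(1-\tau)u+\tau z+\tfrac\varepsilon2(u-z)-\tfrac\varepsilon2w+t-\ell\le u-\tfrac\varepsilon2w-\ell+t\le t ,
\]
because $\varepsilon\le\tau$ and $z\le u$. Hence $k\le3t+(1-2\tau)(w^*+2)\le(1-2\tau)w^*+3\delta$.

Assume now that $n<D+\ell$. Take a chain with $|U|=n-\ell$. Let $A$ consist of $\overline U$ and of $\min\{t,|P|\}\ge\tau|P|$ positions of each part $P$ but the last. Then $A$ is correctable and $|\overline A|\le(1-\tau)(n-\ell)+t$. By Lemma \ref{two}, $\overline A$ is not correctable, so it contains a set $B$ of size $\ell$. The same lemma gives
\[
k\le|\overline A|-\ell\le(1-\tau)(n-D-\ell)+t .
\]
As $n-D-\ell<0$, this implies (\ref{new}).
\end{proof}

\begin{rem}\label{asym}
Fix $r$ and $\delta$ and let $n\to\infty$ with $k/n\to R$ and $d/n\to\Delta$. Both entries in (\ref{new}) are at most $n-D-\ell$ when this number is nonnegative, and $1-2\tau<(1-\tau)^2$. This gives the improvement over (\ref{old}). For instance, for $(r,\delta)=(3,2)$ and $\Delta=3/16$, Inequality (\ref{old}) gives $R\le81/256$, while (\ref{new}) gives the optimal value $R\le1/4$. Solving for $\Delta$, we also get
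\[
\Delta\le\frac{1-\tau}{2-\tau}\left(1-\frac R{1-2\tau}\right)\le\frac{1-R}2-\frac\tau4 ,
\]
whereas (\ref{main}) implies $\Delta\le\frac{1-\tau}2\left(1-\frac R{1-2\tau}\right)\le\frac{1-R}2-\frac\tau2$.
\end{rem}

\section{Quantum $(r,\delta)$-LRCs from Hermitian and Euclidean inner products}\label{lin}

In this section duals are Euclidean and $\{\alpha,\beta\}=\{1,2\}$. By Theorem \ref{crit}, a CSS code which is a quantum $(r,\delta)$-LRC comes from mutually orthogonal linear codes $C_1,C_2$ with the following properties, for both values of $\alpha$.
\begin{enumerate}
\item[(i)] $k=n-\dim C_1-\dim C_2>0$.
\item[(ii)] Every word of $C_\alpha^\perp$ of weight at most $\ell$ lies in $C_\beta$.
\item[(iii)] For each block $J$, every word of $\pi_J(C_\alpha^\perp)$ of weight at most $t$, extended by zeros, lies in $C_\beta$.
\end{enumerate}
For a Hermitian code $Q(C)$, the codes $C_1=C$ and $C_2=\{\mathbf c^q:\mathbf c\in C\}$ over $\F_{q^2}$ have the same properties, since $C_2^\perp=C^{\perp_h}$. We use nothing but (i)--(iii), the fact that blocks cover $[n]$, and $r>t$.

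\subsection{Clean sets}

Put
\[
\kappa_\alpha=\dim C_\alpha,\qquad\nu_\alpha(A)=\dim\sigma_A(C_\alpha),\qquad\rho_\alpha(A)=|A|-\nu_\alpha(A).
\]
Call $A$ {\it $\alpha$-clean} if the inclusion $\sigma_A(C_\alpha)\subseteq\sigma_A(C_\beta^\perp)$ is an equality. The codimension of $\sigma_A(C_\beta^\perp)$ is $\dim\pi_A(C_\beta)=\kappa_\beta-\nu_\beta(\overline A)$. Therefore
\begin{equation}\label{clean}
\rho_\alpha(A)\ge\kappa_\beta-\nu_\beta(\overline A),\quad\text{with equality if and only if $A$ is $\alpha$-clean.}
\end{equation}
Part (a) of the next lemma is a form of the cleaning lemma \cite{BT}.

\begin{lem}\label{abc}
For every $Y\subseteq[n]$ the following statements hold.
\begin{enumerate}
\item[(a)] If $\overline Y$ is $\beta$-clean, then $Y$ is not $\alpha$-clean.
\item[(b)] If $\kappa_\alpha-\nu_\alpha(Y)<\ell$, then $\overline Y$ is $\beta$-clean. If $\rho_\alpha(Y)<\ell$, then $Y$ is $\alpha$-clean.
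\item[(c)] Either $\overline Y$ is $\beta$-clean, or some set $Y'$ has $\nu_\alpha(Y')\ge\nu_\alpha(Y)+t$ and $\rho_\alpha(Y')\le\rho_\alpha(Y)+r$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If both sets were clean, adding the two equalities (\ref{clean}) would give $n=\kappa_1+\kappa_2$, against (i).

(b) A linear code of codimension less than $\ell$ is spanned by words of weight at most $\ell$, namely the rows of a systematic generator matrix. Apply this to $\sigma_{\overline Y}(C_\alpha^\perp)$ and use (ii). The second assertion follows from the first, with $Y,\alpha$ replaced by $\overline Y,\beta$, and from (\ref{clean}).

(c) For a block $J$, let $V_J=\pi_{J\setminus Y}[\sigma_J(C_\alpha)]$. If $\dim V_J\ge t$ for some $J$, take $Y'=Y\cup J$. Then $\nu_\alpha$ grows by at least $t$ and the size by at most $r+t$, as required.

Otherwise, each code $V_J^\perp=\sigma_{J\setminus Y}[\pi_J(C_\alpha^\perp)]$ is spanned by words of weight at most $t$. By (iii), all its words, extended by zeros, lie in $C_\beta$. Let $\mathbf c\in C_\alpha^\perp$ be a nonzero word supported in $\overline Y$, and let $J$ meet its support. The word which agrees with $\mathbf c$ on $J$ and vanishes elsewhere lies in $C_\beta\subseteq C_\alpha^\perp$. Subtracting it and using induction on the weight, we get $\mathbf c\in C_\beta$. So $\overline Y$ is $\beta$-clean.
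\end{proof}

\subsection{A Singleton-like bound}

The idea is to enlarge a set until its complement is clean, and then to start again from that complement. If (\ref{main}) fails, each round makes a gain which cannot continue forever.

\begin{teo}\label{css}
Let $Q$ be a CSS code or a Hermitian code with parameters $[[n,k,d]]_q$, $k>0$, which is a quantum $(r,\delta)$-LRC. Then
\[
k+2d+2(\delta-1)\left(\left\lfloor\frac{n}{r+\delta-1}\right\rfloor-\left\lceil\frac{d-1}{r}\right\rceil\right)\le n+2 .
\]
\end{teo}
\begin{proof}
Put $m=\lfloor n/N\rfloor$, $a=\lceil\ell/r\rceil$, $M=m-a$ and $c_\alpha=\kappa_\alpha-\ell-Mt$. We must prove that $c_1+c_2\ge0$. The empty set is clean, so Lemma \ref{abc}(a),(b) gives $\kappa_\alpha\ge\ell$. This settles the case $M\le0$. Assume that $M>0$ and $c_1+c_2<0$, say with $c_1<0$.

Say that $(\alpha,u)$ is {\it reached} if there are a set $Y$ and an integer $0\le j\le M$ with
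\begin{equation}\label{reach}
\nu_\alpha(Y)\ge jt+u,\qquad\rho_\alpha(Y)\le jr-u .
\end{equation}
We claim that {\it if $(\alpha,u)$ is reached, $u\ge0$ and $u>c_\alpha$, then $(\beta,u-c_\alpha)$ is reached.}

Choose $Y$ and $j$ in (\ref{reach}) with $j$ as large as possible. Then $\overline Y$ is $\beta$-clean. For $j<M$ this follows from Lemma \ref{abc}(c). For $j=M$ it follows from Lemma \ref{abc}(b), since $\kappa_\alpha-\nu_\alpha(Y)\le\ell+c_\alpha-u<\ell$. Hence $Y$ is not $\alpha$-clean, and $\ell\le\rho_\alpha(Y)\le jr$. So $j\ge a$, and $j'=m-j=a+(M-j)$ satisfies $0\le j'\le M$.

Put $u'=u-c_\alpha$. By (\ref{clean}), $\rho_\beta(\overline Y)=\kappa_\alpha-\nu_\alpha(Y)$, and thus $\nu_\beta(\overline Y)=n-\kappa_\alpha-\rho_\alpha(Y)$. Using $\kappa_\alpha\le ar+Mt+c_\alpha$, $n\ge(a+M)(r+t)$ and $t<r$, we obtain
\begin{align*}
\nu_\beta(\overline Y)&\ge at+(M-j)r+u'\ge j't+u',\\
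\rho_\beta(\overline Y)&\le ar+(M-j)t-u'\le j'r-u'.
\end{align*}
This proves the claim.

The pair $(1,0)$ is reached, with $Y=\emptyset$ and $j=0$. If $(1,u)$ is reached and $u\ge0$, the claim shows that $(2,u-c_1)$ is reached. As $u-c_1>\max\{0,c_2\}$, it also shows that $(1,u-c_1-c_2)$ is reached. So $(1,u)$ is reached for arbitrarily large $u$, which contradicts $u\le\nu_1(Y)\le n$.
\end{proof}

\begin{rem}
Theorem \ref{css} needs neither purity nor the condition $\delta\le d(C^\perp)$ of \cite[Theorem 29]{GHMM}, so the underlying classical codes need not be LRCs. It shows that the codes of \cite{LLLL} are optimal among all CSS and Hermitian codes, whatever their recovery sets. The $[[64,4,16]]_8$ code with $(r,\delta)=(5,4)$ in \cite[Example 15]{GHMM2}, which exceeds the bound for pure codes, gives equality in (\ref{main}).
\end{rem}

\section{Examples}\label{examples}

Both families below are obtained from a code with local stabilizers by adding generic ones, in the spirit of the random codes of \cite{GG}. We allow each of the $n$ positions to carry several coordinates; $\sigma_A$ then keeps all the coordinates at positions in $A$. For a self-orthogonal code $C$, put
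\[
\lambda_C(A)=\dim\sigma_A(C^\perp)-\dim\sigma_A(C).
\]

\begin{lem}\label{generic}
Let $C$ be symplectic self-orthogonal over $\F_q$ or Hermitian self-orthogonal over $\F_{q^2}$, where $q>\binom n\ell+1$. Let $\psi$ be an integer such that $2\psi\le\dim C^\perp/C$ and $\lambda_C(A)\le\psi$ whenever $|A|=\ell$. Then $C$ lies in a self-orthogonal code $C'$ of dimension $\dim C+\psi$ such that $\lambda_{C'}(A)=0$ whenever $|A|=\ell$.
\end{lem}
\begin{proof}
We use induction on $\psi$. Let $\psi\ge1$. The space $W=C^\perp/C$ is nondegenerate, of dimension $f\ge2$. The words of $C^\perp$ supported in $A$ map onto a subspace $W_A$ of dimension $\lambda_C(A)$. If $W_A\ne0$, then $W_A^\perp$ lies in a hyperplane.

At most $\binom n\ell$ hyperplanes cannot contain all nonzero isotropic vectors. In the symplectic case every vector is isotropic, and a hyperplane contains a fraction $1/q$ of them. In the Hermitian case a hyperplane has $q^{2f-2}$ elements, while $\sum x_i^{q+1}=0$ has at least $q^{2f-4}(q^2-q-1)(q+1)\ge(q-1)q^{2f-2}$ solutions with $x_f\ne0$.

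So some isotropic $g\ne0$ is orthogonal to no nonzero $W_A$. Adjoining a representative of $g$ to $C$ replaces $W_A$ by a quotient of $W_A\cap g^\perp$ and lowers $f$ by $2$. This completes the induction.
\end{proof}

We also use the standard identity
\begin{equation}\label{res}
\sum_{i\in K}\zeta_iF(\xi_i)=0\quad\text{if }\deg F\le|K|-2,\qquad\text{where }\zeta_i=\prod_{j\in K\setminus\{i\}}(\xi_i-\xi_j)^{-1}
\end{equation}
and the $\xi_i$, $i\in K$, are distinct elements of a field.

\subsection{Optimal codes}

Optimal codes for special parameters are given in \cite{MS,LLLL}. The next result covers all dimensions of the right parity.

\begin{pro}\label{optimal}
Let $r>t$, $n=mN$ and let $\psi$ be an integer with $0\le2\psi<m(r-t)$. Put
\[
k=m(r-t)-2\psi,\qquad a=\left\lfloor\frac{\psi}{r-t}\right\rfloor+1,\qquad\ell=\psi+at .
\]
For every prime power $q>\binom n\ell+1$ there is a Hermitian $[[n,k,\ell+1]]_q$ quantum $(r,\delta)$-LRC. It gives equality in {\rm(\ref{main})} and satisfies $k\ge(1-2\tau)(n-2D)$. No CSS or Hermitian quantum $(r,\delta)$-LRC with the same $n$ and $k$ has larger distance.
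\end{pro}
\begin{proof}
We have $(a-1)r+t\le\ell<ar$ and $a\le m$, so $0<\ell<n$ and $q>N$. Choose distinct $\xi_1,\dots,\xi_N\in\F_q$, and $v_i\in\F_{q^2}$ with $v_i^{q+1}=\zeta_i$. By (\ref{res}), the MDS code
\[
C_0=\{(v_iF(\xi_i))_i: F\in\F_{q^2}[X],\ \deg F<t\}
\]
is Hermitian self-orthogonal. Let $C$ be the direct sum of $m$ copies of $C_0$. The supports of the copies are blocks, and $\dim C^\perp/C=m(r-t)$.

A copy which meets $A$ in $y$ positions contributes $\min\{r-t,\max\{y-t,0\}\}$ to $\lambda_C(A)$. If $|A|=\ell$ and exactly $j$ copies have $y>t$, then $\lambda_C(A)\le\min\{j(r-t),\ell-jt\}$. This is at most $\psi$ both for $j\le a-1$ and for $j\ge a$. Lemma \ref{generic} gives a subcode of $Q(C)$ with $k$ logical qudits and distance at least $\ell+1$.

Since $\lceil\ell/r\rceil=\lceil(\ell+1)/r\rceil=a$ and $k=n-2\ell-2t(m-a)$, Inequality (\ref{main}) is an equality for $d=\ell+1$ and fails for $d=\ell+2$. Theorem \ref{css} gives the assertions on the distance. Finally, $\psi=\ell-at\le\ell(r-t)/r=(1-2\tau)D$.
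\end{proof}

\subsection{Codes exceeding the bound for disjoint recovery sets}

With disjoint blocks, the worst erasure pattern almost fills half of the blocks and misses the others. We let the blocks overlap along an expander, so that a pattern which misses many blocks misses nearly all shared positions, and we place extra information on those positions.

\begin{teo}\label{counter}
For every $0<\theta<\frac14$ there is $c>0$ with the following property. If $\tau\le c$ and $0<R\le c$, there are stabilizer quantum $(r,\delta)$-LRCs of arbitrarily large length $n$ with
\[
k\ge Rn,\qquad d\ge\left(\frac{1-R}2-\Bigl(\frac14+\theta\Bigr)\tau\right)n .
\]
If moreover $\delta=2$ and $R\le\theta\tau$, they can be taken of the form $Q(C)$ with $q$ prime and $C\subseteq\F_q^{2n}$ linear and symplectic self-orthogonal.
\end{teo}

By Remark \ref{asym}, these codes violate (\ref{main}) for large $n$, and the constant $\frac14$ cannot be lowered.

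\begin{proof}
Let $\eta=\theta/8$. There is an integer $b$ such that, for infinitely many $m_0$, some $b$-regular bipartite graph with $m_0$ vertices on each side has this property: any set of at least $\eta m_0$ left vertices has at least $(1-\eta)m_0$ neighbours. This follows from the expander mixing lemma applied to Ramanujan graphs \cite{HLW}.

Replace each left vertex by four copies, called {\it nodes}, and call the right vertices {\it hubs}. There are $m=4m_0$ nodes of degree $b$ and $m/4$ hubs of degree $4b$. Any set of at least $\eta m$ nodes is adjacent to at least $(1-\eta)m/4$ hubs.

Let $\omega$ be an even integer, chosen below, with $(b+2)\omega\le\eta N$. We divide the positions into {\it cells}. Each hub has a cell of size $\omega$. Each node $v$ has a cell $K_v$ whose size is the largest even integer not exceeding $N-b\omega$. Let $J_v$ be the union of $K_v$ and the cells of the hubs adjacent to $v$. Then
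\begin{equation}\label{sizes}
|J_v|\le N,\qquad|K_v|-\omega\ge(1-\eta)N,\qquad(1-\eta)mN\le n\le mN .
\end{equation}

Let $p$ be a sufficiently large prime. For a symplectic self-orthogonal code $C$ over $\F_p$ which encodes $k_0$ qudits of dimension $p$, put $\phi(A)=\lambda_C(A)-k_0$. This function is additive under tensor products of quantum codes. It is at most $k_0$, and it equals $-k_0$ on correctable sets. For a CSS code with one qudit per position, the codimension formula before (\ref{clean}) gives
\begin{equation}\label{phi}
\phi(A)=2|A|-n+\sum_{\alpha=1}^2\left(\nu_\alpha(\overline A)-\nu_\alpha(A)\right).
\end{equation}
We shall give two codes $C$ for which every $J_v$ is a block and which have the following property for some $\gamma>0$. For every $A$ there is a set $L$ of nodes, with $|A\cap K_v|\le\omega$ for all $v\in L$, such that
\begin{equation}\label{key}
\phi(A)\le\gamma\left(|A|-\frac n2+t\max\left\{|L|-\frac m4,\ \frac m4\right\}+\eta tm\right).
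\end{equation}

\smallskip
{\it First construction: any $\delta$.} Let $s$ be the largest integer with $(b+2)(2s+8b)\tau\le\eta$, and let $\omega=(2s+8b)t$. If $c$ is small, then $s\tau\ge\eta/(4(b+2))$. Each position carries $s+1$ qudits of dimension $p$, so $q=p^{s+1}$. Assign distinct $\xi_i\in\F_p^*$ to the positions, and define $\zeta_i$ by (\ref{res}) within the cell of $i$.

To each family $(F_v)$ of polynomials of degree less than $t$, indexed by the nodes, we attach a word. On $K_v$ it is the evaluation of $F_v$. On the cell of a hub with neighbours $v_0,\dots,v_{4b-1}$ it is the evaluation of $\sum_jX^{jt}F_{v_j}$, which has degree less than $4bt$. Let $C_1$ consist of these words, and $C_2$ of their componentwise products with $(\zeta_i)$. Every cell has at least $8bt$ positions, so $C_1$ and $C_2$ are orthogonal by (\ref{res}). The words with only $F_v$ nonzero form an MDS code of dimension $t$ on $J_v$, so $J_v$ is a block.

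Let $L$ be the set of nodes $v$ such that every cell in $J_v$ meets $A$ in fewer than $4bt$ positions. A word vanishing on $A$ has $F_v=0$ for all $v\notin L$. By (\ref{phi}), this CSS code has $\phi(A)\le2|A|-n+2t|L|$. We use $s$ copies of it on the first $s$ qudits of the positions.

On the last qudits of each hub cell we put the $[[\omega,2st,4bt+1]]_p$ CSS code given by the evaluations of the polynomials of degree less than $4bt$ and their products with $(\zeta_i)$. The last qudit of every other position is fixed to $|0\rangle$. The sets $J_v$ are still blocks. A hub contributes at most $2st$ to $\phi(A)$, and it contributes $-2st$ if it is adjacent to $L$. If $H$ hubs are adjacent to $L$, the whole code satisfies
\[
\phi(A)\le2s\left(|A|-\frac n2+t\Bigl(|L|+\frac m4-2H\Bigr)\right).
\]
Either $|L|<\eta m$ or $H\ge(1-\eta)m/4$. In both cases (\ref{key}) holds with $\gamma=2s$.

\smallskip
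{\it Second construction: $\delta=2$ and $q=p$.} Let $\omega=8b$, which is allowed if $c$ is small, and split every cell into pairs. Let $C_1$ be spanned by one word $\mathbf x_v$ for each node, which has support $J_v$ and is constant on each pair. We choose the values generically: in the matrix of values, indexed by nodes and pairs, every minor which is nonzero as a polynomial in those values is nonzero. This is possible for large $p$.

Let $C_2$ consist of the words which take values $(y,-y)$ on each pair, such that the values $y$ in each hub cell add up to zero. Then $C_1$ and $C_2$ are orthogonal. For $i\in J_v$, both codes contain a word supported in $J_v$ which is nonzero at $i$, so $J_v$ is a block.

Let $G(A)$ be the number of hub cells which contain a pair lying in $A$. Then $\nu_2(A)$ is the number of pairs lying in $A$ minus $G(A)$. There are $n/2-|A|$ more pairs in $\overline A$ than in $A$, so (\ref{phi}) gives
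\[
\phi(A)\le|A|-\frac n2+E,\qquad\text{where }E=\nu_1(\overline A)+G(A)-G(\overline A).
\]
Let $L$ be the set of nodes with $A\cap K_v=\emptyset$. Take a maximal matching between the nodes of $L$ and the hub pairs which meet $A$, where $v$ may be matched to a pair contained in $J_v$. Let $g$ be its size, and let $L'$ be the set of unmatched nodes of $L$. A combination of the $\mathbf x_v$ which vanishes on $A$ involves only nodes of $L$, and by genericity its coefficients satisfy $g$ independent equations. So $\nu_1(\overline A)\le|L|-g=|L'|$.

If $|L'|<\eta m$, then $E\le m/4+\eta m$. Otherwise at least $(1-\eta)m/4$ hubs are adjacent to $L'$. In such a hub every pair meeting $A$ is matched, by maximality, and at most $4b-1$ neighbours are matched. Hence one of its $4b$ pairs lies in $\overline A$, and it counts in $G(A)$ only if it contains a matched pair. Thus $G(\overline A)\ge(1-\eta)m/4$ and $G(A)\le g+\eta m/4$, so that $E\le|L|-m/4+\eta m/2$. This proves (\ref{key}) with $\gamma=1$.

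\smallskip
{\it The parameters.} Let $\ell=\lfloor(\frac{1-R}2-(\frac14+\theta)\tau)n\rfloor$ and $|A|=\ell$. For $c\le\eta/2$ and $n$ large, $n-\ell\le(\frac12+\eta)n$. By (\ref{sizes}) and $\eta<1/32$,
\[
t|L|\le\frac{\tau(n-\ell)}{1-\eta}\le\Bigl(\frac12+2\eta\Bigr)\tau n,\qquad\tau n\le tm\le(1+2\eta)\tau n .
\]
So the last two terms inside the parentheses in (\ref{key}) add up to at most $(\frac14+4\eta)\tau n=(\frac14+\frac\theta2)\tau n$. Therefore
\[
\phi(A)\le-\frac\gamma2(R+\theta\tau)n .
\]
Apply Lemma \ref{generic} over $\F_p$ with $\psi=\max_{|A|=\ell}\lambda_C(A)<k_0$. We get a stabilizer subcode, with the same blocks and with $d\ge\ell+1$, which encodes $k_0-\psi\ge\frac\gamma2(R+\theta\tau)n$ qudits of dimension $p$.

In the first construction $k\ge\frac s{s+1}(R+\theta\tau)n$. This is at least $Rn$ when $R\le s\theta\tau$, which holds if $c\le\theta\eta/(4(b+2))$. In the second construction $k\ge\frac12(R+\theta\tau)n$, which is at least $Rn$ when $R\le\theta\tau$. This concludes the proof.
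\end{proof}

\end{document}
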